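\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\sheaf}[1]{\mathcal #1}
\newcommand{\set}[1]{\mathbf #1}

\title{Nodal curves, Betti volumes and a Yau--Zaslow formula for all Chern numbers of the Hilbert schemes of points on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(S,L)$ be a very general polarised K3 surface of genus $n$. According to Yau--Zaslow and Beauville, the Euler number of the Hilbert scheme $S^{[n]}$ is the number of rational curves in $|L|$.

We extend this statement to all Chern numbers of $S^{[n]}$. Each node of a curve in $|L|$ defines a point of the Jacobian of the normalisation, namely the difference of its two preimages. We prove that the Betti volumes of the integral combinations of these points over the Severi varieties are explicit Chern numbers of $S^{[n]}$, and that they determine every genus of $S^{[n]}$.

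This yields a family of inequalities whose left hand sides span all Chern numbers. It also yields an asymptotic count of the curves in $|L|$ whose nodes satisfy a linear relation up to torsion.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

For a complex projective K3 surface $S$, the Hilbert scheme $S^{[n]}$ of $n$ points is an irreducible symplectic manifold of dimension $2n$. Its characteristic classes are usually studied by torus localisation or with Nakajima's operators. In this way G.~Ellingsrud, L.~Göttsche and M.~Lehn (\cite{egl}) calculated the Chern numbers for small $n$, M.~Nieper-Wißkirchen (\cite{source}) found closed formulas for a part of the Fock space expansion of any multiplicative class, and G.~Oberdieck, J.~Song and C.~Voisin (\cite{osv}) evaluated the top Chern character.

These methods lead to sums with much cancellation. They do not tell what the Chern numbers count or why they should have a sign. The known values are all positive, and it is asked in \cite{kummer} whether this holds for every hyperkähler manifold; see also \cite{osv}.

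For the Euler number there is a geometric explanation. If $L$ is a general polarisation of genus $n$, then $\int c_{2n}(S^{[n]})$ is the number of rational curves in $|L|$. This was predicted by S.-T.~Yau and E.~Zaslow (\cite{yz}) and follows from the work of A.~Beauville (\cite{beauville}) and X.~Chen (\cite{chen1}). A second link with singular curves is due to J.~Sawon (\cite{sawon}), who expressed the degree of the discriminant of a Lagrangian fibration by the $\sqrt{\hat A}$-genus.

In this article we give such a meaning to \emph{every} Chern number of $S^{[n]}$. The finite set of rational curves is replaced by the Severi varieties of all genera, and the number of points by the Betti volume of the sections of the Jacobian which the nodes define. The Betti volume is a canonical height; it measures how often a section takes torsion values (\cite{acz}, \cite{cdmz}, and \cite{voisin} for Lagrangian fibrations). As volumes are non-negative, we obtain inequalities between the Chern numbers in every dimension. The positivity of each single Chern monomial is not proved here; we return to it in the addendum.

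Beauville's argument shows that curves of positive genus do not contribute to the Euler number. Our substitute says that only an arbitrarily small Zariski neighbourhood of the generic points of the Severi varieties contributes to any Chern number. It combines R.~Bott's vanishing argument (\cite{bott}) with the dimension estimate known as $\delta$-regularity (\cite{ngo}, \cite{ms}). Over the nodal curves we then calculate in the manner of D.~Mumford (\cite{mumford}). The passage from intersection numbers to volumes adapts arguments from the theory of canonical heights (\cite{gv}, \cite{yuanzhang}). Related ideas occur in \cite{msy}, on Fourier--Mukai transforms of sheaves of differentials, and in \cite{bmp}, on compactified Jacobians and the double ramification cycle.

\subsection{The Theorem}

\paragraph{The setting.}
Let $n\ge2$, and let $(S,L)$ be a very general polarised K3 surface with $L^2=2n-2$. In particular, $\Pic S=\set ZL$. We write $\pm x_1,\dots,\pm x_n$ for the Chern roots of $S^{[n]}$.

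Let $1\le l\le n$ and $g=n-l$. Let $V_l$ be the variety of tuples $(C;p_1,q_1,\dots,p_l,q_l)$, where $C\in|L|$ has exactly $l$ nodes and no other singularity, and $p_i,q_i$ are the two points of the normalisation $\tilde C$ over the $i$-th node. It is smooth of dimension $g$, and $\tilde C$ has genus $g$. For $a\in\set Z^l$, the family of Jacobians over $V_l$ has the section
\[
s_a=\sum_{i=1}^l a_i\,(p_i-q_i)\in\Pic^0(\tilde C).
\]
Locally on $V_l$, let $\beta_1,\dots,\beta_{2g}$ be the real coordinates of $s_a$ in a positively oriented basis of the period lattice. The form $d\beta_1\wedge\dots\wedge d\beta_{2g}$ is globally defined and non-negative. We set
\[
\vol(s_a)=\int_{V_l}d\beta_1\wedge\dots\wedge d\beta_{2g}
\qquad\text{and}\qquad
v_l(a)=2^{-l}\vol(s_a).
\]
For $g=0$, the integral is the number of points of $V_l$.

\paragraph{Theorem.}
For all $1\le l\le n$ and $a\in\set Z^l$,
\begin{equation}\label{main}
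v_l(a)=(-1)^l\int_{S^{[n]}}\ \sum_{\substack{i_1,\dots,i_l\\ \text{distinct}}}\ \prod_{k=1}^l x_{i_k}^2\cos(a_kx_{i_k}).
\end{equation}

\medskip
For $l=n$, this is the theorem of Yau--Zaslow and Beauville, multiplied by $n!$.

\paragraph{Corollary 1.}
Let $\phi$ be the multiplicative class of a power series $f$ with constant term one over a $\set Q$-algebra. There are unique $w_0,\dots,w_{n-1}$ with
\[
f(x)f(-x)=1-x^2\sum_{j=0}^{n-1}w_j\cos(jx)+O(x^{2n+2}),
\]
and with these
\[
\int_{S^{[n]}}\phi=\sum_{l=1}^n\frac1{l!}\sum_{a\in\{0,\dots,n-1\}^l}w_{a_1}\cdots w_{a_l}\,v_l(a).
\]
Thus the Betti volumes determine the complex cobordism class of $S^{[n]}$. Moreover, the Chern number on the right hand side of \eqref{main} is non-negative for every $l$ and every $a\in\set R^l$.

\paragraph{Corollary 2.}
Let $l<n$. As $N\to\infty$, the number of reduced isolated points of the subscheme $\{Ns_a=0\}$ of $V_l$ is
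\[
2^l\,v_l(a)\,N^{2g}+o(N^{2g}),
\]
with $v_l(a)$ given by \eqref{main}. In particular, the number of one-nodal curves in $|L|$ that are reduced isolated solutions of $N(p_1-q_1)\sim0$ is asymptotic to
\[
\frac{n\,(2n+2)!}{(n!)^4}\,N^{2n-2}.
\]
The curves for which $p_1-q_1$ is torsion are dense among the one-nodal curves in the analytic topology.

\medskip
All three statements are proved in Section~4.

\section{Preliminaries}

\subsection{Notation}

\paragraph{Symmetric functions.}
For a sequence $K=(k_1,\dots,k_r)$ of positive integers, set
\[
M_K=\sum_{i_1,\dots,i_r\ \text{distinct}}y_{i_1}^{k_1}\cdots y_{i_r}^{k_r}.
\]
So $M_\emptyset=1$, and $M_k$ is a power sum. If $K_j$ denotes $K$ with its $j$-th entry removed, then
\begin{align}
M_k\,M_K&=M_{k,K}+\sum_jM_{k+k_j,K_j},\label{product}\\
M_K(\eta,y_1,y_2,\dots)&=M_K(y_1,y_2,\dots)+\sum_j\eta^{k_j}M_{K_j}(y_1,y_2,\dots).\label{adjoin}
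\end{align}

\paragraph{Characteristic classes.}
For a smooth projective variety $Z$, we define $M_K(Z)\in H^*(Z,\set Q)$ by writing $M_K$ as a polynomial in the power sums and substituting
\[
M_k(Z)=\tfrac12(-1)^k(2k)!\,\ch_{2k}(\Omega_Z).
\]
For $Z=S^{[n]}$, this is the substitution $y_i=-x_i^2$. Our smooth varieties have pure dimension but may be disconnected.

\subsection{The linear system and its compactified Jacobian}

\paragraph{The strata.}
Let $B=|L|\cong\set P^n$. All curves in $B$ are integral. The locus $B_g$ of curves of geometric genus $g$ has pure dimension $g$, and the general member of each of its components is nodal (\cite[Corollary~1.2]{chen2}). We denote by $\Xi\subset B$ the finite set of the generic points of all components of $B_0,\dots,B_n$.

The tangent space of $B$ at $C$ is $H^0(C,\omega_C)$. If $C$ is nodal, its nodes impose independent conditions on this space, as the sections vanishing at all nodes form $H^0(\tilde C,\omega_{\tilde C})$. So the smoothing parameters of the nodes are part of a local coordinate system on $B$.

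\paragraph{The compactified Jacobian.}
Let $X\to B$ parametrise the torsion-free sheaves of rank one and Euler characteristic one on the curves in $B$. This is a projective irreducible symplectic manifold birational to $S^{[n]}$ (\cite{beauville}). It is therefore deformation equivalent to $S^{[n]}$ (\cite{huybrechts}) and has the same Chern numbers.

Let $P\to B$ be the relative $\Pic^0$. It is a smooth commutative group scheme with connected fibres, and it acts on $X$ by the tensor product. Its Lie algebra $\mathfrak p$ is a vector bundle of rank $n$ on $B$.

Let $C\in B_g$, with normalisation $\nu$. If $M\in\Pic^0(C)$ fixes a sheaf $F$, then $\nu^*M$ fixes the line bundle $\nu^*F/\text{torsion}$ and is trivial. Hence:
\begin{equation}\label{stabiliser}
\parbox{0.85\textwidth}{The elements of $\mathfrak p_C$ whose vector field on the fibre $X_C$ has a zero lie in the kernel of $H^1(\sheaf O_C)\to H^1(\sheaf O_{\tilde C})$, which has dimension $n-g$.}
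\end{equation}

\subsection{Differential forms on abelian schemes}

In this subsection, $V\subset\set C^m$ is a smooth closed subvariety of dimension $g\ge1$, and $A\to V$ is a principally polarised abelian scheme of relative dimension $g$. We put $d=2g$. The pull-back $\varrho$ of $1+\log(1+\|z\|^2)$ is a plurisubharmonic exhaustion of $A$. We set $\omega_0=dd^c\varrho$. Two smooth real $(1,1)$-forms on $A$ are called \emph{$\epsilon$-close} if their difference is $dd^cw$ for a smooth function $w$ with $|w|\le\epsilon\varrho$.

\paragraph{Invariant forms.}
We recall some standard facts (see e.g.~\cite{dgh}). Let $\Lambda$ be a line bundle on $A$, trivialised along the zero section. Assume that $\Lambda$ is algebraically trivial on the fibres ($e=1$) or symmetric ($e=2$). Then $[k]^*\Lambda\cong\Lambda^{k^e}$, and $\Lambda$ has a smooth metric making these isomorphisms isometries. We call its Chern form the \emph{invariant form} of $\Lambda$.

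If $\Lambda$ is symmetric and relatively ample, the invariant form is the Betti form, which is semipositive. If $\Lambda$ is obtained from the Poincaré bundle by inserting a section $s$ in one argument, the invariant form is $\gamma=\pm\sum_jd\beta_j\wedge db_j$. Here the $\beta_j$ are the coordinates of $s$, and the $b_j$ are the coordinates on the fibres in the dual basis of the period lattice. Integration along the fibres gives
\begin{equation}\label{poincare}
\int_A\gamma^{2g}=(-1)^g\,(2g)!\,\vol(s).
\end{equation}

\paragraph{Lemma 1.}
\emph{Let $\hat\alpha$ be the invariant form of $\Lambda$. Let $\alpha$ be the Chern form of a smooth metric on an extension of $\Lambda$ to a smooth projective compactification of $A$. There is a constant $c$ such that $k^{-e}[k]^*\alpha$ is $ck^{-e}$-close to $\hat\alpha$ for all $k\ge1$.}

\medskip
\emph{Proof.} The ratio of the two metrics gives a function $w$ with $\hat\alpha-\alpha=dd^cw$. Up to a constant factor, $u=w-2^{-e}w\circ[2]$ is the logarithm of the norm of $[2]^*\Lambda\cong\Lambda^{2^e}$, taken for the metric belonging to $\alpha$. On a suitable compactification, this isomorphism is a rational section of a smoothly metrised line bundle, with divisor over the hyperplane at infinity of $\set C^m$. Thus $|u|\le c'\varrho$. Taking suprema over each compact fibre yields $|w|\le2c'\varrho$. Finally, $\hat\alpha-k^{-e}[k]^*\alpha=dd^c(k^{-e}w\circ[k])$. \hfill$\square$

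\paragraph{Admissible forms.}
A smooth closed semipositive $(1,1)$-form on $A$ is \emph{admissible} if, for some $c$, it is $c$-close to a semipositive form which extends smoothly to a smooth projective compactification of $A$. For example, $\omega_0$ is admissible.

\paragraph{Lemma 2.}
\emph{Every product of $d$ admissible forms is integrable over $A$. Furthermore:}
\begin{enumerate}
\item[(a)] \emph{If $\omega,\omega'$ are admissible and $\epsilon$-close, and $T$ is a product of $d-1$ admissible forms, then $|\int_A(\omega-\omega')\,T|\le2\epsilon\int_A\omega_0\,T$.}
\item[(b)] \emph{If $\omega_i$ and $\omega_{i,k}$ are admissible and $\epsilon_k$-close for $1\le i\le d$, and $\epsilon_k\to0$, then $\int_A\omega_{1,k}\cdots\omega_{d,k}\to\int_A\omega_1\cdots\omega_d$.}
\end{enumerate}

\emph{Proof.} In the situation of (a), we first show the following inequality in $[0,\infty]$:
\begin{equation}\label{comparison}
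\int_A\omega\,T\le\int_A\omega''\,T,\qquad\text{where }\omega''=\omega'+2\epsilon\omega_0.
\end{equation}
We have $\omega''=\omega+dd^ch$ with $h\ge\epsilon\varrho$, so $h$ is an exhaustion. Let $\chi$ be a smooth convex function which is constant on $(-\infty,t]$ and the identity on $[t+2,\infty)$. The form
\[
\omega+dd^c\chi(h)=(1-\chi'(h))\,\omega+\chi'(h)\,\omega''+\chi''(h)\,dh\wedge d^ch
\]
is semipositive and equals $\omega$ on $\{h<t\}$. It differs from $\omega''$ by $dd^c$ of a function with compact support. By Stokes' theorem, $\int_{h<t}\omega\,T\le\int_A\omega''\,T$, and $t\to\infty$ gives \eqref{comparison}.

Applied to one factor after the other, \eqref{comparison} bounds the integral of a product of admissible forms by the integral of a smooth form on a compactification. This proves integrability, and (a) follows by symmetry. For (b), exchange one factor at a time and use (a). The integrals $\int\omega_0T$ which occur are bounded independently of $k$, again by \eqref{comparison}. \hfill$\square$

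\section{The Chern numbers of the compactified Jacobian}

\subsection{Localisation at the generic points of the strata}

\paragraph{Varieties with an action of $P$.}
A \emph{$P$-variety} is a smooth projective variety $Z$ over $B$ with an action of $P$ and an equivariant morphism to $X$. The projection and the action $P\times_BZ\to Z$ are smooth. So every construction which commutes with smooth base change is equivariant. This applies to normalisation and functorial resolution (\cite[Theorem~3.36]{kollar}) of possibly singular varieties with an action. For an equivariant map $f\colon Z'\to Z$, it applies to $L_if^*$ and $R^if_*$, and to the kernel and the cokernel of $f^*\Omega_Z\to\Omega_{Z'}$, which are the cohomology sheaves of the cotangent complex of $f$. Here $Z=B$ with the trivial action is allowed.

Let $G^P(Z)$ be the Grothendieck group of equivariant coherent sheaves. Let $U\subset B$ be open, with preimage $Z_U$. Equivariant coherent sheaves and subsheaves extend from $Z_U$ to $Z$ (\cite[15.5]{lmb}). Hence the kernel of $G^P(Z)\to G^P(Z_U)$ is generated by sheaves supported over $B\setminus U$.

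\paragraph{A numerical equivalence.}
Let $R(Z)\subset H^*(Z,\set Q)$ be the graded subalgebra generated by the classes $\ch_k(E)$ of equivariant coherent sheaves. By the previous paragraph, it contains $\ch(\Omega_Z)$, and $f^*R(Z)\subset R(Z')$. For arbitrary cohomology classes we write
\[
\alpha\equiv\alpha'\qquad\text{if}\qquad\int_Z(\alpha-\alpha')\,\zeta=0\quad\text{for all }\zeta\in R(Z).
\]
This relation is preserved by taking homogeneous components, by multiplication with elements of $R(Z)$, and by push-forward along equivariant maps.

\paragraph{Lemma 3.}
\emph{Let $Z$ be a $P$-variety, and let $U\subset B$ be an open set containing $\Xi$. If $\kappa\in G^P(Z)$ vanishes in $G^P(Z_U)$, then $\ch(\kappa)\equiv0$.}

\medskip
\emph{Proof.} We may assume that $\kappa$ is the class of a sheaf $E_0$ supported over $T=B\setminus U$. As $T$ misses $\Xi$, we have $\dim(T\cap B_g)<g$ for all $g$. Consider the closed subset of the total space of $\mathfrak p|_T$ formed by the elements whose vector field has a zero on the fibre of $X$. By \eqref{stabiliser}, its dimension is less than $n$, the rank of $\mathfrak p$. So for a sufficiently ample line bundle $H$ on $B$, a general section $\xi$ of $\mathfrak p\otimes H$ avoids it. As $Z$ maps equivariantly to $X$, the contraction
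\[
\iota_\xi\colon\Omega_Z\to H\otimes\sheaf O_Z
\]
is surjective on an open set $Z^\circ$ containing the support of $E_0$. Its kernel $\sheaf K$ on $Z^\circ$ is locally free of rank $d-1$, where $d=\dim Z$.

Let $E$ be any equivariant coherent sheaf. Differentiating the action in the direction $\xi$ gives an operator $\nabla\colon E\to E\otimes H$ with $\nabla(us)=u\nabla s+s\otimes\iota_\xi(du)$. This splits the push-out of the Atiyah extension of $E$ along $\iota_\xi$. Therefore, over $Z^\circ$, the Atiyah class $\at(E)\in\Ext^1(E,E\otimes\Omega_Z)$ comes from $\Ext^1(E,E\otimes\sheaf K)$. As $\ch_k(E)$ is a multiple of the trace of $\at(E)^k$, the image of any $\zeta\in R(Z)$ of degree $2j$ in $H^j(Z^\circ,\Omega^j_Z)$ comes from $H^j(Z^\circ,\bigwedge^j\sheaf K)$.

Now $\ch_{d-j}(E_0)\,\zeta\in H^d(Z,\Omega^d_Z)$ is a multiple of the trace of
\[
\at(E_0)^{d-j}\cdot\zeta\in\Ext^d_Z(E_0,E_0\otimes\Omega^d_Z).
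\]
This group does not change on restriction to $Z^\circ$, which contains the support of $E_0$. There the element comes from a group with coefficients in $\bigwedge^d\sheaf K=0$. \hfill$\square$

\paragraph{Vertical divisors.}
Let $D\subset Z$ be a prime divisor which is a component of the preimage of a closed set $T\subset B$. As $P$ is smooth with connected fibres, $D$ is invariant. Applying Lemma~3 to $\sheaf O_D$, we get
\begin{equation}\label{vertical}
[D]\in R(Z),\qquad\text{and}\qquad[D]\equiv0\ \text{ if }T\cap\Xi=\emptyset.
\end{equation}

\subsection{Partial normalisations}

\paragraph{The base spaces.}
Choose an open set $U\subset B$ which contains $\Xi$ and parametrises only nodal or smooth curves. For $0\le l\le n$, let $W_l$ be the variety of tuples $(C;p_1,q_1,\dots,p_l,q_l)$ with $C\in U$, where $p_i,q_i$ are the branches at $l$ distinct nodes of $C$. Further nodes are allowed. The variety $W_l$ is smooth of dimension $g=n-l$, it is finite and unramified over $U$, and it shares a dense open subset with $V_l$. Let $\sheaf C_l\to W_l$ be the family of the normalisations at the $l$ marked nodes.

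As $\Xi$ is finite, the localisation of $W_l$ over $\Xi$ is semi-local. So any given vector bundle of constant rank on $W_l$ becomes trivial after shrinking $U$ around $\Xi$. In this way we trivialise $\Omega_B$, the conormal bundles of the maps $W_l\to B$, the Lie algebras $\mathfrak p_l$ of $\Pic^0(\sheaf C_l/W_l)$, and the tangent lines $T_{p_i}$, $T_{q_i}$. For the same reason we may assume that $W_l$, $l\ge1$, carries a unit which changes sign when $p_l$ and $q_l$ are exchanged.

\paragraph{The spaces of sheaves.}
Let $Y_l\to W_l$ be the compactified Jacobian of $\sheaf C_l$, again for Euler characteristic one. Thus $Y_0=X_U$. The group $P$ acts on $Y_l$ by pulling back line bundles to $\sheaf C_l$. The direct image of sheaves defines finite equivariant maps
\[
\rho\colon Y_{l+1}\to Y_l.
\]
We use the well-known local structure of these spaces (\cite{cmkv}). Near a sheaf which fails to be free at exactly $r$ nodes, $Y_l$ is smooth, and its map to $W_l$ is given in analytic coordinates by
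\begin{equation}\label{local}
(u_1,u_1',\dots,u_r,u_r',t_{r+1},z_{r+1},\dots,t_g,z_g)\mapsto(u_1u_1',\dots,u_ru_r',t_{r+1},\dots,t_g).
\end{equation}
The submanifold $\{u_j=u_j'=0\}$ is the locus where the $j$-th of these nodes persists and the sheaf is not free at it. Such a sheaf is in a unique way a direct image from the normalisation at that node. Hence $\rho$ is an immersion, with two sheets over each of these submanifolds, one for each ordering of the branches.

\paragraph{The line bundles of the nodes.}
For $l\ge1$, the section $p_1$ ensures that there is a universal sheaf $\sheaf F$ (\cite{ak}). The line bundles
\[
\Psi_i=\sheaf F|_{p_i}\otimes\sheaf F|_{q_i}^{-1},\qquad1\le i\le l,
\]
on $Y_l$ do not depend on its choice and are compatible with $\rho^*$. They are equivariant, as the fibres at $p_i$ and $q_i$ of a line bundle coming from $C$ are canonically identified.

Write $p,q$ for $p_{l+1},q_{l+1}$. By \eqref{local}, the normal space of $\rho$ at $F$ is the space of first order deformations of the direct image of $F$ as a module over the complete local ring of the node. This module is the sum of two free modules of rank one, one on each branch. Neither has a non-trivial self-extension, and the two mixed groups $\Ext^1$ are canonically $\Hom(F|_q,F|_p)\otimes T_p$ and $\Hom(F|_p,F|_q)\otimes T_q$. So there is an equivariant isomorphism
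\begin{equation}\label{normal}
N_\rho\cong\Psi_{l+1}\oplus\Psi_{l+1}^{-1}.
\end{equation}

\paragraph{The residue sequence.}
Let $\sheaf Q\subset\rho_*\sheaf O_{Y_{l+1}}$ be the part which is anti-invariant under the exchange of $p$ and $q$. The unit chosen above gives $\rho_*\sheaf O_{Y_{l+1}}\cong\sheaf Q\oplus\sheaf Q$. We claim that there is an equivariant exact sequence
\begin{equation}\label{residue}
0\to\Omega_{Y_l/W_l}\to\mathfrak p_l^\vee\otimes\sheaf O_{Y_l}\to\sheaf Q\to0.
\end{equation}

The first map is dual to the infinitesimal action. It is an isomorphism on the locus of line bundles, whose complement has codimension two. In the coordinates \eqref{local}, the sheaf $\Omega_{Y_l/W_l}$ is the sum of the ideals $(u_j,u_j')$ and a free module. So the map is the inclusion into the double dual, and its cokernel is locally $\bigoplus_j\sheaf O/(u_j,u_j')$. The sheaf $\sheaf Q$ has the same local form.

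A node with ordered branches defines a subgroup $\set C^\times$ of $\Pic^0$, which fixes the sheaves that are not free at this node. Exchanging the branches inverts it. The second map in \eqref{residue} is the evaluation on the generator of its Lie algebra. It vanishes on the image of the first map. It is surjective, as the generators of different nodes are linearly independent. Since a surjective endomorphism of a finitely generated module is bijective, \eqref{residue} is exact.

\paragraph{Compactifications.}
There are $P$-varieties $Z_l$ with $(Z_l)_U=Y_l$, to which $\rho$ and the line bundles $\Psi_i$ extend equivariantly. Indeed, set $Z_0=X$. Given $Z_l$, take its normalisation in $Y_{l+1}$ and extend $\Psi_{l+1}$ to an equivariant coherent sheaf $E$ on it. Let $Z_{l+1}$ be the functorial resolution of the closure of $Y_{l+1}$ in $\set P(E)$. We extend $\Psi_{l+1}$ by $\sheaf O(1)$ and the other $\Psi_i$ by pull-back, and we set $\psi_i=c_1(\Psi_i)$.

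\subsection{Chern numbers as intersection numbers of divisors}

\paragraph{Proposition 1.}
\emph{If $k_1,\dots,k_l\ge1$ and $k_1+\dots+k_l=n$, then}
\[
\int_XM_{k_1,\dots,k_l}(X)=2^{-l}\int_{Z_l}\prod_{i=1}^l(-\psi_i^2)^{k_i-1}.
\]

\emph{Proof.} Consider one step $\rho\colon Z_{l+1}\to Z_l$, for any $0\le l<n$, and put $\psi=\psi_{l+1}$, $\eta=-\psi^2$ and $g=n-l$. Over $U$, the map $\rho^*\Omega_{Z_l}\to\Omega_{Z_{l+1}}$ is surjective with kernel $N_\rho^\vee$. Lemma~3 and \eqref{normal} give
\begin{equation}\label{pull}
\rho^*\ch(\Omega_{Z_l})\equiv\ch(\Omega_{Z_{l+1}})+2\cosh\psi.
\end{equation}
By the Grothendieck--Riemann--Roch theorem, it follows that
\[
\ch(R\rho_*\sheaf O)=\rho_*\frac{\td(Z_{l+1})}{\rho^*\td(Z_l)}\equiv\rho_*\frac{2\cosh\psi-2}{\psi^2}.
\]
Over $U$, the map $\Omega_B\otimes\sheaf O_{Z_l}\to\Omega_{Z_l}$ has a trivial kernel of rank $l$, and its cokernel is $\Omega_{Y_l/W_l}$. So Lemma~3 and \eqref{residue} give
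\begin{equation}\label{push}
\ch(\Omega_{Z_l})\equiv2g-\tfrac12\ch(R\rho_*\sheaf O)\equiv2g-\rho_*\frac{\cosh\psi-1}{\psi^2}.
\end{equation}
In terms of power sums, \eqref{pull} and \eqref{push} imply
\[
\rho^*M_k(Z_l)\equiv M_k(Z_{l+1})+\eta^k
\qquad\text{and}\qquad
M_k(Z_l)\equiv\tfrac12\rho_*\eta^{k-1}.
\]

We now show by induction on the length of $K$ that
\begin{equation}\label{step}
M_{k,K}(Z_l)\equiv\tfrac12\rho_*\bigl(\eta^{k-1}M_K(Z_{l+1})\bigr).
\end{equation}
The case $K=\emptyset$ has just been treated. In general, the projection formula and \eqref{adjoin} yield
\[
M_k(Z_l)\,M_K(Z_l)\equiv\tfrac12\rho_*\bigl(\eta^{k-1}M_K(Z_{l+1})\bigr)+\sum_j\tfrac12\rho_*\bigl(\eta^{k+k_j-1}M_{K_j}(Z_{l+1})\bigr).
\]
By induction, the $j$-th term of the sum is equivalent to $M_{k+k_j,K_j}(Z_l)$. Comparing with \eqref{product} proves \eqref{step}.

The proposition follows by applying \eqref{step} successively on $Z_0,Z_1,\dots$. The factors $(-\psi_i^2)^{k_i-1}$ from earlier steps may be carried along, as they lie in the algebras $R(Z_l)$. \hfill$\square$

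\section{The proofs}

\subsection{Preparations}

\paragraph{Proposition 2.}
\emph{For $1\le l\le n$, $g=n-l$ and $a\in\set Z^l$,}
\[
\int_{Z_l}(a_1\psi_1+\dots+a_l\psi_l)^{2g}=(-1)^g\,(2g)!\,\vol(s_a).
\]

For $g=0$, both sides count the points of $V_n$. The rest of this subsection treats $g\ge1$. In view of \eqref{poincare}, we have to show that the boundary of $Z_l$ makes no contribution.

\paragraph{The Jacobian.}
Put $d=2g$ and $\Psi=\bigotimes_i\Psi_i^{a_i}$. Let $U'\subset U$ be an affine open set which meets all components of $B_g$ and contains no curve of smaller genus. We may shrink $U'$ subject to these conditions. Its preimage $V\subset W_l$ is affine and dense in $V_l$.

Let $A\to V$ be the Jacobian. By $M\mapsto M(gp_1)$, we identify it with the dense open subset of $Z_l$ over $U'$. As $T_{p_1}$ is trivialised, the fibre of $\Psi$ at $M\in A$ is
\begin{equation}\label{fibre}
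\bigotimes_i\bigl(M|_{p_i}\otimes M|_{q_i}^{-1}\bigr)^{a_i}.
\end{equation}
So $\Psi|_A$ is the Poincaré bundle with $\pm s_a$ inserted in one argument. Let $\gamma$ be its invariant form, and let $\alpha$ be the Chern form of a smooth metric on $\Psi$ over $Z_l$. By \eqref{poincare}, the proposition amounts to
\begin{equation}\label{goal}
\int_A\gamma^d=\int_A\alpha^d.
\end{equation}

\paragraph{Models.}
A \emph{model} is a $P$-variety with an equivariant birational morphism to $Z_l$ which is an isomorphism over $A$. Take finitely many maps $A\to A$ of the form $z\mapsto m_jz+\sigma_j$, with integers $m_j$ and sections $\sigma_j$. They extend to morphisms from a common model to $Z_l$. To see this, take the closure of their joint graph in a fibre power of $Z_l$ over $B$. It is invariant if $P$ acts on the $j$-th target through the $m_j$-th power. Its functorial resolution is the required model.

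\paragraph{The first approximation.}
For $k\ge1$, set $\alpha_k=k^{-1}[k]^*\alpha$. By Lemma~1, this form is $c/k$-close to $\gamma$. Let $f_1\colon Z\to Z_l$ be a model on which $[k]$ extends to a morphism $f_k\colon Z\to Z_l$. Then $\alpha$ and $\alpha_k$ extend smoothly to $Z$, and we claim that
\begin{equation}\label{first}
[\alpha_k]\equiv[\alpha]\qquad\text{on }Z.
\end{equation}
By \eqref{vertical}, it is enough to show that the isomorphism $f_k^*\Psi\cong f_1^*\Psi^k$, given on $A$ by \eqref{fibre}, has no zero or pole along a prime divisor $D$ which meets $Z_U$.

Pull $\sheaf C_l$ back to the discrete valuation ring $\sheaf O_{Z,D}$. After the twist by $-gp_1$, the maps $f_1$ and $f_k$ give flat families $F_1$ and $F_k$ of torsion-free sheaves on this curve, with $F_k\cong F_1^k$ on the generic fibre. On the smooth locus of the family of curves both sheaves are invertible. The special fibre of this locus is integral and is cut out by a uniformiser. So, after multiplication by a power of the uniformiser, the isomorphism extends to the whole smooth locus. This locus contains the sections $p_i$ and $q_i$, and the power of the uniformiser cancels in \eqref{fibre}. This proves \eqref{first}.

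\paragraph{The second approximation.}
In order to take limits in several factors at once, we also need an approximation of $\gamma$ to which Lemma~2(b) applies.

Let $H$ be an ample line bundle on $Z_l$, with a positive Chern form $\kappa$. On $A$, set $\Theta=H\otimes[-1]^*H$ and $\omega=\kappa+[-1]^*\kappa$. After shrinking $U'$, the bundle $\Theta$ is trivial along the zero section. Let $\hat\omega$ be its invariant form.

As $\Theta$ defines an isogeny from $A$ to its dual, there are a section $\sigma$ and an integer $r\ge1$ with $t_\sigma^*\Theta\otimes\Theta^{-1}\cong\Psi^r$ on the fibres. Here $t_\sigma$ is the translation. It follows that
\[
t_\sigma^*\Theta\otimes t_{-\sigma}^*\Theta^{-1}\cong\Psi^{2r}
\qquad\text{and}\qquad
\gamma=\frac1{2r}\bigl(t_\sigma^*\hat\omega-t_{-\sigma}^*\hat\omega\bigr)
\]
on $A$. Indeed, the two bundles agree on the fibres and are trivial along the zero section. Their metrics are flat on the fibres, so the two forms differ by a form pulled back from $V$, and both vanish on the zero section.

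For $m\ge1$, set
\[
\omega_m=m^{-2}[m]^*\omega
\qquad\text{and}\qquad
\gamma_m=\frac1{2r}\bigl(t_\sigma^*\omega_m-t_{-\sigma}^*\omega_m\bigr).
\]
By Lemma~1, the forms $t_{\pm\sigma}^*\omega_m$ and $t_{\pm\sigma}^*\hat\omega$ are admissible and $c/m^2$-close.

Let $Z$ be a model on which the four maps $z\mapsto\pm m(z\pm\sigma)$ extend. Then $2rm^2\gamma_m$ is a smooth Chern form of a line bundle on $Z$ whose restriction to $A$ is $\Psi^{2rm^2}$. So $[\gamma_m]$ differs from $c_1(\Psi)$ by a combination of divisors lying over $B\setminus U'$. By \eqref{vertical},
\begin{equation}\label{second}
[\gamma_m]\in R(Z).
\end{equation}

\paragraph{The proof of Proposition 2.}
The forms $\alpha$ and $\alpha_k$ are differences of Kähler forms on a model. So all forms below are differences of admissible forms. Let $i+j=d-1$. On a model which serves for both $k$ and $m$, the relations \eqref{first} and \eqref{second} give
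\[
\int_A(\alpha_k-\alpha)\,\gamma_m^i\,\alpha^j=0.
\]
We fix $k$ and let $m\to\infty$. By Lemma~2(b),
\[
\int_A(\alpha_k-\alpha)\,\gamma^i\,\alpha^j=0.
\]
Next, $\gamma-\alpha_k$ is the difference of two admissible forms which are $c/k$-close, and $\gamma^i\alpha^j$ is a combination of products of admissible forms which does not depend on $k$. By Lemma~2(a), $\int_A(\gamma-\alpha_k)\gamma^i\alpha^j=O(1/k)$. Hence
\[
\int_A(\gamma-\alpha)\,\gamma^i\,\alpha^j=0.
\]
The sum of these equations over $i+j=d-1$ is \eqref{goal}. \hfill$\square$

\subsection{The proof of the theorem and the corollaries}

\paragraph{The proof of the theorem.}
By Proposition~2, $\vol(s_a)$ is a homogeneous polynomial in $a$. Exchanging $p_i$ and $q_i$ is an automorphism of $V_l$ which changes the sign of $a_i$, so this polynomial is even in each variable. The multinomial theorem and Proposition~1 now give
\begin{equation}\label{expansion}
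\begin{split}
v_l(a)&=2^{-l}\sum_{j_1+\dots+j_l=g}\ \prod_i\frac{a_i^{2j_i}}{(2j_i)!}\ \int_{Z_l}\prod_i(-\psi_i^2)^{j_i}\\
&=\sum_{j_1+\dots+j_l=g}\ \prod_i\frac{a_i^{2j_i}}{(2j_i)!}\ \int_XM_{j_1+1,\dots,j_l+1}(X).
\end{split}
\end{equation}
We may replace $X$ by $S^{[n]}$. For $y=-x^2$ we have $-x^2\cos(ax)=\sum_ja^{2j}y^{j+1}/(2j)!$. So \eqref{expansion} is the right hand side of \eqref{main}. \hfill$\square$

\paragraph{The proof of Corollary 1.}
The $w_j$ exist and are unique, because the Vandermonde matrix of $0^2,\dots,(n-1)^2$ is invertible. Expand
\[
\phi(S^{[n]})=\prod_{i=1}^n\Bigl(1-x_i^2\sum_jw_j\cos(jx_i)\Bigr)
\]
according to the number $l$ of factors from which the second term is taken, and apply the theorem. The right hand side of \eqref{main} is a homogeneous polynomial in $a$ which is non-negative on $\set Z^l$. So it is non-negative on $\set Q^l$ and on $\set R^l$. \hfill$\square$

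\paragraph{The proof of Corollary 2.}
The counting argument is the one used in \cite{cdmz} over a curve. A solution of $Ns_a=0$ is reduced and isolated if and only if the map $\beta=(\beta_1,\dots,\beta_{2g})$ has an invertible differential there.

By \cite{ps}, the uniformisation of the universal abelian variety is definable in the o-minimal structure $\set R_{\mathrm{an},\exp}$ on fundamental sets. So $V_l$ is covered by finitely many definable open sets, on each of which a branch of $\beta$ with values in $(\set R/\set Z)^{2g}$ is definable. Assign to each point the first of these sets containing it. For $b\in(\set R/\set Z)^{2g}$, let $\mu(b)$ be the number of points at which the assigned branch has the value $b$ and an invertible differential. These points form a discrete definable set. So $\mu$ is finite, and by o-minimality it is bounded and Riemann integrable. The change of variables formula gives $\int\mu=\vol(s_a)$. The number to be estimated is the sum of $\mu$ over the $N^{2g}$ points of order dividing $N$. This proves the first statement.

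By \cite{osv}, we have $\int_{S^{[n]}}\ch_{2n}=(-1)^n(2n+2)!/\bigl((2n-1)\,(n!)^4\bigr)$. So \eqref{expansion} gives
\[
v_1(1)=\frac{(2n)!}{2\,(2n-2)!}\cdot\frac{(2n+2)!}{(2n-1)\,(n!)^4}=\frac{n\,(2n+2)!}{(n!)^4}.
\]
Each one-nodal curve has two preimages in $V_1$, which proves the second statement.

The one-nodal curves form an open subset of an irreducible variety, namely the dual variety of $S$ or, for $n=2$, of the branch sextic. As $v_1(1)>0$, the real analytic map $\beta$ is a local diffeomorphism on a dense open set. So the points where it takes rational values are dense. \hfill$\square$

\section{Addendum}

\subsection{The question of positivity}

By \eqref{expansion}, the coefficients of the polynomials $v_l$ are positive multiples of the numbers $\int M_K(S^{[n]})$. The class $c_{2k}(S^{[n]})$ is the $k$-th elementary symmetric function of the $y_i$, so every monomial in the even Chern classes is a non-negative combination of the $M_K$, in which $M_{1,\dots,1}$ occurs. We have shown that each $v_l$ has non-negative \emph{values}. If it also has non-negative \emph{coefficients}, then the question of \cite{kummer} has a positive answer for $S^{[n]}$. This holds in the table below, but our argument does not prove it in general.

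\subsection{Calculations}

\paragraph{Small genus.}
With the Chern numbers from \cite{egl}, the theorem gives the following values of $v_l(a)$:
\[
\begin{array}{|c||c|c|c|}
\hline
 & n=2 & n=3 & n=4\\
\hline
l=1 & 90\,a_1^2 & \frac{280}3\,a_1^4 & \frac{175}4\,a_1^6\\
l=2 & 2!\cdot324 & 2560\,(a_1^2+a_2^2) & 2835\,(a_1^4+a_2^4)+9675\,a_1^2a_2^2\\
l=3 & & 3!\cdot3200 & 79740\,(a_1^2+a_2^2+a_3^2)\\
l=4 & & & 4!\cdot25650\\
\hline
\end{array}
\]

\paragraph{Two classical checks.}
For $g=1$, the Betti volume is the canonical height on an elliptic surface (\cite{cdmz}). If all singular fibres are irreducible and nodal, and there are $\delta$ of them, then $\vol(s)=\delta/12+(s\cdot0)$ by the height formula of \cite{shioda}. The section $p_1-q_1$ meets the zero section where the first node becomes a cusp.

For $n=2$, the surface is a double plane. Its branch sextic has $324$ bitangents and $72$ flexes. For $l=1$ we have $\delta=324\cdot2\cdot2$, so that
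\[
\vol(p_1-q_1)=108+72=180=2\cdot90.
\]
For $n=3$, the surface is a quartic. It has $3200$ tritangent planes and $1920$ plane sections with a node and a cusp (\cite{salmon}). For $l=2$ we have $\delta=3200\cdot6\cdot4$, so that
\[
\vol(p_1-q_1)=6400+2\cdot1920=10240=4\cdot2560.
\]
Both values agree with the table.

\end{document}
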